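\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{example}[equation]{Example}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\LL}{{\mathfrak L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\rad}{{\rm rad}\,}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$\medskip}

\title{Thin Coverings over Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
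\noindent
{\bf Abstract.} Billig and Lau classified the thin coverings of quasifinite simple modules over complex algebras graded by finite abelian groups. We classify the thin coverings of every simple module over a ring graded by any group. When they exist, their equivalence classes are the orbits of a subgroup of the grading group on a projective space. We give a necessary and sufficient condition for existence. It holds for all simple modules exactly when the group is finite, for all simple modules with nonzero socle over the identity component exactly when the group is locally finite, and for all quasifinite simple modules exactly when the group is periodic. As an application, we decompose loop modules over multiloop Lie algebras.
\end{small}

\setcounter{section}{-1}
\section{Introduction}

In \cite{BL}, Y.~Billig and M.~Lau used thin coverings to pass from simple modules to graded-simple ones, with a view to the representations of multiloop Lie algebras. Their definition makes sense for any ring $\A=\bigoplus_{g\in G}\A_g$ graded by any group $G$. A {\em covering} of an $\A$-module $M$ is a family of additive subgroups $\{M_g\ |\ g\in G\}$ such that
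$$M=\sum_{g\in G}M_g\qquad\hbox{and}\qquad \A_gM_h\subseteq M_{gh}\quad\hbox{for all } g,h\in G.$$
It is {\em thin} if no other covering $\{M'_g\}$ has $M'_g\subseteq M_g$ for all $g$. For each $x\in G$, the coverings $\{M_g\}$ and $\{M_{gx}\}$ are called {\em equivalent}.

The main theorem of \cite[Sections 3 and 4]{BL} describes the thin coverings of a simple module $M$ in terms of the lines in a simple module for a cyclotomic quantum torus. It assumes that $G$ is finite and abelian, that $\A$ is an algebra over an algebraically closed field of characteristic zero, and that $M$ is quasifinite. We remove all of these assumptions.

To a simple module $M$ with a thin covering we attach a subgroup $H\subseteq G$, a crossed product $\Delta$ of $H$ over a division ring $D$, and a simple $\Delta$-module $N$. Theorem \ref{main} gives a formula for all the thin coverings of $M$ and decides when two of them coincide. Their equivalence classes correspond bijectively to the $H$-orbits on the set of $D$-lines in $N$.

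For infinite groups there may be no thin covering at all, and most of our work concerns existence. Theorem \ref{criterion} gives a criterion valid for every simple module. We then prove the following statements, in which $\A$ ranges over all $G$-graded rings, or algebras in the quasifinite case (Corollaries \ref{three} and \ref{qperiodic}).
\begin{itemize}
\item[(i)] Every simple module has a thin covering if and only if $G$ is {\em finite}.
\item[(ii)] Every simple module containing a simple $\A_e$-submodule has a thin covering if and only if $G$ is {\em locally finite}.
\item[(iii)] Every simple module of finite length over $\A_e$ has a thin covering if and only if $G$ is {\em periodic}. The same is true for quasifinite simple modules.
\end{itemize}
Thus Clifford's theorem, that $M$ is semisimple over $\A_e$, holds for the modules in (ii) and (iii) whenever $G$ is locally finite or periodic, respectively. The grading need not be strong. For an individual quasifinite module and an arbitrary group, existence is equivalent to a symmetry condition on supports (Theorem \ref{support}). We use this to prove complete reducibility of loop modules over multiloop Lie algebras.

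The closest work since \cite{BL} concerns abelian groups. Mazorchuk and Zhao \cite{MZ} realize graded-simple modules as loop modules, under assumptions on the field. Elduque and Kochetov \cite{EK} characterize the graded-simple modules which are loop modules and solve the isomorphism problem for them. Over algebraically closed fields of characteristic zero, they also decide when a finite-dimensional simple module is a {\em submodule} of a graded-simple one; a thin covering instead presents it as a {\em quotient}.

For arbitrary groups, Dade's graded Clifford theory \cite{Dade} describes the quotients of a given graded-simple module. Our classification rests on a form of that theory, Proposition \ref{isotypic}, for which we include a direct proof. Existence for finite groups is a known part of graded ring theory (see \cite{CM} and \cite[Chapter 2]{NvO}), as is the adjunction in Lemma \ref{loop}(iii). Finiteness conditions on the grading group have also been studied in connection with radicals; see \cite{KO} and its references. To our knowledge, the classification in this generality and the existence theorems for infinite groups are new.

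\medskip

\noindent
{\bf Note:} Rings are associative and unital, modules are left modules unless stated otherwise, and homomorphisms of left modules are written on the right. The identity of $G$ is $e$. A group is {\em periodic} if all its elements have finite order, and {\em locally finite} if all its finitely generated subgroups are finite. Our definition of thinness is the one in \cite{EK} and in the introduction of \cite{BL}. Section 1 of \cite{BL} compares coverings up to equivalence, which gives the same thin coverings when $G$ is periodic.

\section{Thin Coverings and Loop Modules}

Throughout, $\A$ is a ring graded by a group $G$, and $M$ is a simple $\A$-module.

A homomorphism $f:Y\to Y'$ between graded modules is {\em homogeneous of degree $h$} if $Y_gf\subseteq Y'_{gh}$ for all $g$. Its kernel and image are then graded. Isomorphisms of graded modules are understood to have degree $e$. The {\em shift} $Y(x)$ has components $Y(x)_g=Y_{gx}$. A nonzero graded module $Y$ is graded-simple if and only if
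\begin{equation}\label{grsimple}
\A_gy=Y_{gh}\quad\hbox{for all } g,h\in G\hbox{ and } 0\neq y\in Y_h.
\end{equation}
In that case its nonzero components are simple $\A_e$-modules. A sum of graded-simple modules is called {\em graded-semisimple}.

The {\em loop module} of $M$ is the direct sum of copies of $M$
$$L=\bigoplus_{g\in G}M\ot g,\qquad a(m\ot h)=am\ot gh\quad (a\in\A_g).$$
It comes with a homomorphism $\pi:L\to M$, $m\ot g\mapsto m$, and with automorphisms $\tau_x:m\ot g\mapsto m\ot gx$ of degree $x$.

\begin{lemma}\label{loop}
(i) The map $\{M_g\}\mapsto\bigoplus_gM_g\ot g$ is a bijection from the coverings of $M$ to the nonzero graded submodules of $L$. Thin coverings correspond to graded-simple submodules.

(ii) If $X$ is a nonzero graded submodule of $L$, then $L=\sum_{x\in G}X\tau_x$.

(iii) For any graded module $Y$ and any $x\in G$, the map $f\mapsto f\pi$ is a bijection from the homomorphisms $Y\to L$ of degree $x$ to $\Hom_\A(Y,M)$.
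\end{lemma}
\proof
A graded submodule $X=\bigoplus_g M_g\ot g$ is the same thing as a family satisfying $\A_gM_h\subseteq M_{gh}$. If $X\neq0$, then $X\pi=\sum_gM_g$ is a nonzero submodule of $M$, so it equals $M$. This proves (i). It also proves (ii), since every component of $\sum_xX\tau_x$ is a copy of $\sum_gM_g$. The inverse of the map in (iii) sends $n$ to the homomorphism $y\mapsto yn\ot gx$, $y\in Y_g$.
\qed

\begin{theorem}\label{criterion}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $M$ has a thin covering.
\item[(b)] $M$ is a quotient of a graded-simple module.
\item[(c)] $L$ is graded-semisimple.
\item[(d)] $M$ contains a simple $\A_e$-submodule, and for each $g\in G$, no nonzero element of $\A_gM$ is annihilated by $\A_{g^{-1}}$.
\end{itemize}
If they hold, then $M$ is semisimple over $\A_e$, and $\{\A_gU\}$ is a thin covering for every simple $\A_e$-submodule $U$. Moreover, every covering is a sum of thin coverings, and all graded-simple submodules of $L$ are isomorphic up to shift.
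\end{theorem}
\proof
Conditions (a) and (b) are equivalent by Lemma \ref{loop}(i) and (iii). If $S\subseteq L$ is graded-simple, then $L$ is a sum of shifts of $S$ by Lemma \ref{loop}(ii). So (a) implies (c), and also the last sentence of the theorem.

Assume (c), and write $L=\bigoplus_iY^i$ with each $Y^i$ graded-simple. Then $M\cong L_e$ is semisimple over $\A_e$. Also, $\A_gM\ot g=\A_gL_e$ is the direct sum of those $Y^i_g$ for which $Y^i_e\neq0$. By (\ref{grsimple}), none of its nonzero elements is annihilated by $\A_{g^{-1}}$. This proves (d).

Assume (d), and let $U$ be a simple $\A_e$-submodule. If $0\neq m\in\A_gU$, then $\A_{g^{-1}}m$ is a nonzero submodule of $U$, so it equals $U$. Hence every nonzero homogeneous element generates $\bigoplus_g\A_gU\ot g$, and $\{\A_gU\}$ is thin.
\qed

A graded-simple module is cyclic, so it has a simple quotient. By Lemma \ref{loop}, every graded-simple module therefore comes from a thin covering of a simple module.

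\section{Existence of Thin Coverings}

A module $V$ is {\em local} if it has a proper submodule $\rad V$ containing all its proper submodules. Simple modules are local. A simple $\A_e$-module $U$ has {\em finite multiplicity} in $M$ if there is a bound on the number of factors isomorphic to $U$ in finite chains of $\A_e$-submodules of $M$.

\begin{lemma}\label{local}
Let $X$ be a graded module generated by $X_e$, where $X_e$ is a local $\A_e$-module. Then $X$ has a largest proper graded submodule $R$, and $R_e=\rad X_e$.
\end{lemma}
\proof
A graded submodule $Y$ is proper if and only if $Y_e\subseteq\rad X_e$. This condition is preserved by sums and is satisfied by $Y=\A\,\rad X_e$.
\qed

\begin{theorem}\label{exist}
The simple module $M$ has a thin covering in each of the following cases.
\begin{itemize}
\item[(i)] $G$ is finite.
\item[(ii)] $G$ is locally finite, and $M$ contains a local $\A_e$-submodule $V$.
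\item[(iii)] $G$ is periodic, and $M$ contains a local $\A_e$-submodule $V$ such that $V/\rad V$ has finite multiplicity in $M$.
\end{itemize}
In cases (ii) and (iii), the covering $\{\A_gV\}$ is thin.
\end{theorem}
\proof
(i) Let $0\neq m\in M$. By Lemma \ref{loop}(ii), the finitely many elements $m\ot g$ generate $L$, so $L$ has a maximal graded submodule $Y$. The intersection $\bigcap_xY\tau_x$ is proper and stable under every $\tau_x$, so it is zero by the same lemma. Thus $L$ embeds in the finite direct sum of the graded-simple modules $L/Y\tau_x$, and is graded-semisimple.

For the other two parts, let $X=\bigoplus_g\A_gV\ot g\subseteq L$, and let $R$ be its largest proper graded submodule. We must show that $R=0$.

(ii) Suppose that $R\neq0$, and let $v$ generate $V$. For a subgroup $F$, we use the subscript $F$ for the sum of the components with degrees in $F$. Since $R\pi=M$, there is a finite subgroup $F$ with $v\in R_F\pi$. The cyclic $\A_F$-module $X_F\pi=\A_Fv$ has a simple quotient $M'$, in which the image of $v$ is nonzero.

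By Lemma \ref{loop}(iii), the map $X_F\to M'$ factors through a homomorphism $f$ of degree $e$ from $X_F$ to the loop module of $M'$ over $\A_F$. By part (i), the image of $f$ is graded-semisimple. Hence $\ker f$ is an intersection of maximal graded submodules of $X_F$. By Lemma \ref{local} there is only one of these, and it contains the proper graded submodule $R_F$. So $R_F$ maps to zero in $M'$, and therefore so does $v$. This is a contradiction.

(iii) Let $S=X/R$, so that $S_e=V/\rad V$. The graded $\A$-modules, with homomorphisms of degree $e$, form a Grothendieck category \cite[Chapter 2]{NvO}. Let $Q$ be the injective hull of $S$ in this category. Every nonzero graded submodule of $Q$ contains $S$. The shifts of $Q$ are injective, so homogeneous maps of any degree into $Q$ extend from graded submodules.

Let $\Gamma=\bigoplus_g\Gamma_g$, where $\Gamma_g$ consists of the endomorphisms of $Q$ of degree $g$. Each of these maps $S$ to a graded-simple submodule or to zero, and hence into $S$. Therefore
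$$J=\bigoplus_{g\in G}J_g,\qquad J_g=\{\gamma\in\Gamma_g\ |\ S\gamma=0\},$$
is a graded ideal of $\Gamma$. Write $\Hom_e$ for homomorphisms of degree $e$, and put $W=\Hom_e(L,Q)$. This is nonzero, since $X\to S$ extends to $L$. It is a right $\Gamma$-module under
$$w*\gamma=\tau_{g^{-1}}w\gamma\qquad(w\in W,\ \gamma\in\Gamma_g).$$

We claim that $W$ has finite length over $\Gamma_e$ and is annihilated by a power of $J_e$. Taking components of degree $e$ shows that the number of factors isomorphic to $S$ in a finite chain of graded submodules from $0$ to $L$ is bounded. Choose a chain for which this number $n$ is as large as possible. If $Y$ is one of the other factors, then $S$ is not a subquotient of $Y$, so $\Hom_e(Y,Q)=0$. On the other hand, $\Hom_e(S,Q)$ is a simple $\Gamma_e$-module by injectivity, and it is annihilated by $J_e$. Since $\Hom_e(-,Q)$ is exact, $W$ has length $n$ and $WJ_e^n=0$.

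In particular, $W$ contains a simple $\Gamma$-submodule $W'$. As $G$ is periodic, Lemma \ref{semigroup} of the appendix, applied to the opposite ring and group, shows that $W'*J=0$. So there is a nonzero $w\in W$ with $w\gamma=0$ for all homogeneous $\gamma\in J$.

Let $x\in G$, and let $\varphi$ be the restriction of $\tau_xw$ to $X$. Suppose that $R\varphi\neq0$. Then $S\subseteq R\varphi$. Also, $\ker\varphi$ is a proper graded submodule of $X$, so it lies in $R$. The projection $X\to S$ therefore factors as $\varphi\psi$, where $\psi:X\varphi\to S$ is homogeneous and annihilates $R\varphi$. Extend $\psi$ to a homogeneous $\gamma\in\Gamma$. Then $\gamma\in J$ and $\varphi\gamma\neq0$, contrary to the choice of $w$.

Thus $w$ annihilates $\sum_xR\tau_x$. Since $w\neq0$, Lemma \ref{loop}(ii) gives $R=0$.
\qed

The next three examples show that none of the three classes of groups can be enlarged. In each of them, $k$ is an arbitrary field.

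\begin{example}\label{exinfinite}{\em
Let $G$ be infinite. It acts by left translation on the ring of all functions $G\to k$. Let $K$ be the quotient of this ring by an ideal which is maximal among the proper $G$-stable ideals. Then $M=K$ is a simple module for the skew group ring $\A=K\rtimes G$, and $\A_e=K$.

Suppose that $M$ has a thin covering. By Theorem \ref{criterion}, $K$ is a finite product of fields, so some $g\neq e$ fixes a primitive idempotent $p\in K$. We now use the classical argument that translations fix no ultrafilter. The graph on $G$ joining each $x$ to $gx$ has no loops and has degree at most two. So $G$ is a disjoint union of three sets $Y_i$ with $gY_i\cap Y_i=\emptyset$. Let $p_i\in K$ be the images of their characteristic functions. Then $pp_i=p$ for some $i$. Applying $g$ gives $p\,g(p_i)=p$, so $p=p\,p_i\,g(p_i)=0$. Hence $M$ has no thin covering.}
\end{example}

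\begin{example}\label{exwords}{\em
Suppose that $G$ is not locally finite. Choose a finite set $T=T^{-1}$ of nonidentity elements generating an infinite subgroup. Grade the free algebra $k\langle x_t\ |\ t\in T\rangle$ by $\deg x_t=t$, and let $\A$ be its quotient by the ideal generated by all nonempty words of degree $e$. Then $\A_e=k$ and $\A_{t^{-1}}\A_t=0$ for $t\in T$.

The words with no nonempty subword of degree $e$ form a basis of $\A$. There are such words of every length, namely those given by geodesics in the Cayley graph. So $x=\sum_tx_t$ is not nilpotent. Comparing lengths of words shows that $1-x$ has no left inverse. Let $M$ be the quotient of $\A$ by a maximal left ideal containing $1-x$. Then $xM\neq0$, so $\A_tM\neq0$ for some $t\in T$. By Theorem \ref{criterion}(d), $M$ has no thin covering, although it is semisimple over $\A_e$.}
\end{example}

\begin{example}\label{expoly}{\em
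Let $g\in G$ have infinite order, let $\A=k[x]$ with $\deg x=g$, and let $M=k$, with $x$ acting as $1$. Then $\A_gM\neq0$ and $\A_{g^{-1}}=0$, so this one-dimensional module has no thin covering.}
\end{example}

Theorem \ref{exist} and these examples give the following characterizations.

\begin{corollary}\label{three}
Fix a group $G$, and let $M$ range over the simple modules of all $G$-graded rings $\A$.
\begin{itemize}
\item[(i)] Every $M$ has a thin covering if and only if $G$ is finite.
\item[(ii)] Every $M$ with a simple $\A_e$-submodule has a thin covering if and only if $G$ is locally finite.
\item[(iii)] Every $M$ of finite length over $\A_e$ has a thin covering if and only if $G$ is periodic.\qed
\end{itemize}
\end{corollary}

\begin{corollary}
Parts (ii) and (iii) of Corollary \ref{three} remain true when ``has a thin covering'' is replaced by ``is semisimple over $\A_e$''.
\end{corollary}
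\proof
One direction follows from Theorem \ref{criterion}. For the other, take $\A$ and $M$ from Example \ref{exwords} or \ref{expoly}. In both cases $\A=k\oplus\A_+$, where $\A_+=\bigoplus_{g\neq e}\A_g$ is an ideal with $\A_+M\neq0$. Hence $\A_+m=M$ for every nonzero $m\in M$. It follows that $M\oplus M$ is a simple module for the ring
$\left(\begin{smallmatrix}\A&\A\\ \A_+&\A\end{smallmatrix}\right)$,
graded entrywise. The identity component of this ring is the algebra of upper triangular matrices over $k$. Over it, $M\oplus M$ has a simple submodule but is not semisimple. In the second case it has dimension two.
\qed

\section{Classification over an Arbitrary Group}\label{class}

We begin with a standard observation.

\begin{lemma}\label{restrict}
Let $S$ be graded-simple with $S_x\neq0$, and let $Y$ be graded-semisimple. Restriction is a bijection from the homomorphisms $S\to Y$ of degree $h$ to $\Hom_{\A_e}(S_x,Y_{xh})$.
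\end{lemma}
\proof
Restriction is injective because $S_x$ generates $S$. For surjectivity we may assume that $Y$ is graded-simple, since $S_x$ is cyclic. A nonzero homomorphism $f:S_x\to Y_{xh}$ is then an isomorphism. Fix $0\neq s\in S_x$. For $a\in\A_g$, condition (\ref{grsimple}) gives
$$as=0\iff\A_{g^{-1}}as=0\iff\A_{g^{-1}}a(sf)=0\iff a(sf)=0.$$
So $as\mapsto a(sf)$ is a well-defined extension of $f$ of degree $h$.
\qed

For the rest of this section, assume that $M$ satisfies the conditions of Theorem \ref{criterion}. Fix a simple $\A_e$-submodule $U\subseteq M$, and put
\begin{equation}\label{data}
H=\{h\in G\ |\ \A_hU\cong U\},\quad D=\End_{\A_e}(U),\quad N=\Hom_{\A_e}(U,M).
\end{equation}
The module $S=\bigoplus_g\A_gU\ot g$ is graded-simple. Let $\Delta_h$ be the group of its endomorphisms of degree $h$, and let $\Delta=\bigoplus_h\Delta_h$. Nonzero homogeneous elements of $\Delta$ are invertible. By Lemma \ref{restrict}, $\Delta_e=D$, and $\Delta_h\neq0$ exactly when $h\in H$. Thus $H$ is a subgroup, and $\Delta$ is a crossed product
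$$\Delta=\bigoplus_{h\in H}D\delta_h,\qquad 0\neq\delta_h\in\Delta_h.$$
Note that $S_g\delta_h=S_{gh}$ for all $g\in G$ and $h\in H$.

By Lemmas \ref{loop}(iii) and \ref{restrict}, restriction gives bijections
\begin{equation}\label{Nres}
\Hom_\A(S,M)\longrightarrow\Hom_{\A_e}(S_x,M)\quad\hbox{whenever } S_x\neq0.
\end{equation}
Taking $x=e$, we identify $N$ with $\Hom_\A(S,M)$. Composition makes it a left $\Delta$-module, with $s(\delta n)=(s\delta)n$. The group $H$ acts on the set $\PP(N)$ of one-dimensional $D$-subspaces of $N$ by $h\cdot Dn=D\delta_hn$.

Choose a set $\mathcal R$ of representatives for the cosets $gH$. For $r\in\mathcal R$, let $V^r=S_r\cong\A_rU$. This is an $(\A_e,D)$-bimodule, possibly zero.

\begin{proposition}[cf.~\cite{Dade}]\label{isotypic}
The $\Delta$-module $N$ is simple, and $s\ot n\mapsto sn$ defines an isomorphism of $\A_e$-modules
$$\bigoplus_{r\in\mathcal R}V^r\ot_DN\longrightarrow M.$$
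\end{proposition}
\proof
By Lemma \ref{restrict}, two nonzero components $S_x$ and $S_y$ are isomorphic if and only if $xH=yH$, and each has endomorphism ring $D$. Since $M=\sum_g\A_gU$, the nonzero $V^r$ list the simple $\A_e$-submodules of $M$ up to isomorphism, without repetition. By (\ref{Nres}), the displayed map is the isotypic decomposition of $M$.

Let $N'$ be a nonzero $\Delta$-submodule of $N$. Then $\sum_{n\in N'}Sn$ is a nonzero $\A$-submodule of $M$, so it equals $M$. Since $S_{rh}n=S_r(\delta_hn)$, this submodule is the image of $\bigoplus_rV^r\ot_DN'$. Hence $N'=N$.
\qed

We identify $M$ with this direct sum.

\begin{theorem}\label{main}
Let $M$ be a simple module over a ring $\A$ graded by a group $G$. If condition (d) of Theorem \ref{criterion} fails, then $M$ has no thin covering. Otherwise, for $x\in G$ and $0\neq n\in N$, define
$$M_g(x,n)=V^r\ot\delta_hn,\qquad\hbox{where } gx=rh,\ r\in\mathcal R,\ h\in H.$$
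\begin{itemize}
\item[(i)] The families $M(x,n)=\{M_g(x,n)\ |\ g\in G\}$ are precisely the thin coverings of $M$.
\item[(ii)] $M(x,n)=M(x',n')$ if and only if $h=x^{-1}x'$ lies in $H$ and $Dn=D\delta_hn'$.
\item[(iii)] The map $Dn\mapsto M(e,n)$ induces a bijection from the $H$-orbits on $\PP(N)$ to the equivalence classes of thin coverings.
\item[(iv)] The graded module $\bigoplus_gM_g(x,n)$ is isomorphic to $S(x)$. The loop module $L$ is a direct sum of the pairwise nonisomorphic graded modules $S(r)$, $r\in\mathcal R$, each with multiplicity $\dim_DN$.
\end{itemize}
\end{theorem}
\proof
By Lemma \ref{loop}(iii), the nonzero homomorphisms $S\to L$ of degree $x^{-1}$ are the maps
$$\iota_{x,n}:\ s\mapsto sn\ot yx^{-1}\quad(s\in S_y),\qquad 0\neq n\in N.$$
They are injective, because $S$ is graded-simple. If $gx=rh$, then $S_{gx}n=S_r(\delta_hn)=M_g(x,n)$. So the image of $\iota_{x,n}$ is $\bigoplus_gM_g(x,n)\ot g$, and it is isomorphic to $S(x)$. By Theorem \ref{criterion}, every graded-simple submodule of $L$ is the image of some $\iota_{x,n}$. This proves (i).

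The maps $\iota_{x,n}$ and $\iota_{x',n'}$ have the same image if and only if $\iota_{x,n}=\delta\iota_{x',n'}$ for an automorphism $\delta$ of $S$. Such a $\delta$ has degree $x^{-1}x'$. For $\delta$ of this degree, Lemma \ref{loop}(iii) shows that the equation is equivalent to $n=\delta n'$. This proves (ii).

Since $M_{gy}(x,n)=M_g(yx,n)$, the equivalence class of $M(x,n)$ is $\{M(y,n)\ |\ y\in G\}$. Part (iii) now follows from (ii).

Finally, $S(x)\cong S(x')$ if and only if $\Delta_{x^{-1}x'}\neq0$, that is, $xH=x'H$. The multiplicity of $S(x)$ in $L$ is the dimension over $D$ of the space of homomorphisms $S\to L$ of degree $x^{-1}$. This space is $N$.
\qed

\begin{example}{\em
All possible data occur. Let $\Delta$ be a crossed product of a subgroup $H\subseteq G$ over a division ring $D$, and let $N$ be a simple $\Delta$-module. Then $\A=\Delta$ is graded-simple as a module over itself, and $M=N$ gives back $H$, $\Delta$, and $N$.

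For instance, let $M$ be an irreducible representation of $G$ over $k$, and let $\A=kG$. The thin coverings are the families $\{g\ell\ |\ g\in G\}$, where $\ell\subseteq M$ is a line. If $G$ is perfect, there are no nontrivial characters by which to twist $M$, so these coverings cannot be found from a quantum torus of intertwiners as in \cite{BL}.}
\end{example}

\begin{example}{\em
Grade $\A=\mathbb C=\mathbb R\oplus\mathbb Ri$ by the group of order two, and let $M=\mathbb C$. Then $D=\mathbb R$ and $N=\mathbb C$, and the thin coverings are the ordered pairs of perpendicular real lines. So the uniqueness proved in \cite{BL} for cyclic groups fails over $\mathbb R$.}
\end{example}

\section{The quasifinite case}\label{quasi}

Let $\B$ be an algebra over a field $k$, graded by $Z\times G$, where $Z$ is an abelian group. A $Z$-graded $\B$-module $M=\bigoplus_{i\in Z}M^{(i)}$ is {\em quasifinite} if every $M^{(i)}$ is finite-dimensional. As in \cite{BL}, it is regarded as simple if it is $Z$-graded-simple, and its coverings are required to consist of $Z$-graded subspaces.

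This setting is a special case of ours. Take the algebra of finitely supported $Z\times Z$ matrices whose $(i,j)$ entry is an element of $\B$ of $Z$-degree $i-j$, and let $\A$ be obtained by adjoining an identity. Grade $\A$ by $G$ entrywise. Then $M$ is an $\A$-module, and the diagonal matrix units lie in $\A_e$ and act as the projections onto the $M^{(i)}$. The submodules and coverings of $M$ over $\A$ are therefore its $Z$-graded submodules and coverings over $\B$. In particular, Theorem \ref{main} applies.

We need only one finite-dimensional component. So in this section, $\A$ is any $G$-graded $k$-algebra, $M$ is a simple $\A$-module, and $\eps\in\A_e$ is an idempotent such that
$$W=\eps M\quad\hbox{is nonzero and finite-dimensional.}$$
Let $C_g\subseteq\End_k(W)$ be the image of $\eps\A_g\eps$. The external direct sum $C=\bigoplus_gC_g$ is a graded algebra, and $W$ is a simple $C$-module with loop module $\eps L$. Fix a primitive idempotent $\eta$ of the finite-dimensional algebra $C_e$. Let $J$ be the graded ideal of elements of $C$ which annihilate every graded-simple $C$-module.

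\begin{lemma}\label{radical}
The ideal $J_e$ of $C_e$ is nilpotent. The module $M$ has a thin covering if and only if $J=0$. In that case, $\{\A_gv\}$ is thin for every nonzero $v\in\eta W$.
\end{lemma}
\proof
For each primitive idempotent $\eta'\in C_e$, the module $C_e\eta'$ is local. By Lemma \ref{local}, $C\eta'$ has a largest proper graded submodule $R'$. Every simple $C_e$-module is the component of degree $e$ in one of the graded-simple modules $C\eta'/R'$. So $J_e$ lies in the radical of $C_e$ and is nilpotent.

Moreover, $R'\subseteq J$. Indeed, if $y$ is a homogeneous element of a graded-simple $C$-module, then the map $c\mapsto cy$ on $C\eta'$ is either zero or has kernel $R'$.

Suppose that $J=0$, and let $X=\A(v\ot e)\subseteq L$. Then $C\eta$ is graded-simple, and so is its nonzero image $C(v\ot e)=\eps X$. A nonzero graded submodule $Y\subseteq X$ satisfies $Y\pi=M$, so $\eps Y\neq0$. Hence $\eps Y=\eps X$ contains $v\ot e$, and $Y=X$. Thus $\{\A_gv\}$ is thin.

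Conversely, suppose that $L$ is a sum of graded-simple modules $Y$. By (\ref{grsimple}), each $\eps Y$ is zero or graded-simple over $C$. So $J$ annihilates $\eps L$, which forces $J=0$.
\qed

We define the supports
$$\Sigma=\{g\in G\ |\ C_g\neq0\},\qquad \Sigma(v)=\{g\in G\ |\ \eta C_gv\neq0\}\quad(0\neq v\in\eta W).$$

\begin{theorem}\label{support}
For any group $G$, the following are equivalent.
\begin{itemize}
\item[(a)] $M$ has a thin covering.
\item[(b)] $\Sigma(v)^{-1}=\Sigma(v)$ for every nonzero $v\in\eta W$.
\end{itemize}
When they hold, $U=\A_ev$ is simple, and $\Sigma(v)$ is the subgroup $H$ of (\ref{data}). If $G$ is abelian, they are also equivalent to each of the following.
\begin{itemize}
\item[(c)] $\Sigma^{-1}=\Sigma$.
\item[(d)] $\Sigma^{-1}$ is contained in finitely many translates of $\Sigma$.
\end{itemize}
\end{theorem}
\proof
Assume (a). By Lemma \ref{radical}, $U=\A_ev$ is simple, and each $\A_gU$ is simple or zero. Thus $C_gv=\eps\A_gU$ is a simple $C_e$-module or zero. Up to isomorphism, only one simple $C_e$-module is not annihilated by $\eta$, namely $\eps U$. Two simple $\A_e$-modules with isomorphic nonzero $\eps$-parts are isomorphic. Hence $g\in\Sigma(v)$ if and only if $\A_gU\cong U$. This gives $\Sigma(v)=H$, and so (b).

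Next, let $0\neq c\in C_g$. As $J=0$, there is a homogeneous element $y$ of a graded-simple $C$-module with $cy\neq0$. Then $y\in C_{g^{-1}}cy$, so $C_{g^{-1}}\neq0$. This gives (c), and hence (d).

Now suppose that (a) fails, so that $J\neq0$. Since $W$ is simple, $J\eta W=JC\eta W=JW=W$. We may therefore apply Lemma \ref{semigroup} to the ring $\eta C\eta$, its simple module $\eta W$, and the ideal $\eta J\eta$. We obtain a subspace $V\subseteq\eta W$, a finite set $F$, and a nonempty semigroup $P$ with $e\notin P$ and
$$P\subseteq\bigcup_{0\neq v\in V}\Sigma(v)\subseteq FP.$$
Condition (b) would give $P^{-1}\subseteq FP$, contrary to Lemma \ref{cycle}.

Applying Lemma \ref{semigroup} to $C$, $W$, and $J$ instead, we obtain new $P$ and $F$ with $P\subseteq\Sigma\subseteq FPF^{-1}$. If $G$ is abelian, condition (d) would place $P^{-1}$ in finitely many translates of $P$. This again contradicts Lemma \ref{cycle}. So (d) fails, and so does (c).
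\qed

\begin{corollary}\label{qperiodic}
Fix a field $k$. Every quasifinite simple module over every $(Z\times G)$-graded $k$-algebra has a thin covering if and only if $G$ is periodic.
\end{corollary}
\proof
A periodic group contains no semigroup $P$ as in the last proof. The converse is Example \ref{expoly}, with the trivial $Z$-grading.
\qed

\begin{example}{\em
Condition (c) is not sufficient for nonabelian groups. Let $G=\langle g,s\ |\ s^2=e,\ sgs=g^{-1}\rangle$, and put $s_1=e$ and $s_2=s$. Grade the algebra $\A$ of $2\times2$ matrices over $k[x]$ by $\deg(x^nE_{ij})=s_ig^ns_j$. Let $M=k^2$, with $x$ acting as $1$, and take $\eps=1$. Then $\Sigma=G$. But for $\eta=E_{11}$ we have $\Sigma(v)=\{g^n\ |\ n\geq0\}$, so $M$ has no thin covering.}
\end{example}

Suppose now that $M$ has a thin covering, and take $U=\A_ev$ as in Theorem \ref{support}. Proposition \ref{isotypic} gives
\begin{equation}\label{Wdec}
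W=\bigoplus_{r\in\mathcal R}\eps V^r\ot_DN.
\end{equation}
So $D$ and $N$ are finite-dimensional over $k$, and only finitely many $\eps V^r$ are nonzero. If $k$ is algebraically closed, then $D=k$, and $N$ is a finite-dimensional irreducible projective representation of $H$.

When $G$ is also abelian, the quantum torus of \cite{BL} reappears; compare the discussion of inertia groups in \cite{EK}. Define a bicharacter $\beta$ on $H$ by $\delta_p\delta_h=\beta(p,h)\delta_h\delta_p$, and let $H_0=\{p\in H\ |\ \beta(p,H)=1\}$. For a character $\chi:G\to k^\times$, let $M^\chi$ be the twist of $M$ on which $a\in\A_g$ acts as $\chi(g)a$. As in \cite{BL}, we write intertwining operators on the left.

\begin{proposition}
Suppose that $k$ is algebraically closed, $G$ is abelian, and $M$ has a thin covering. Then $[H:H_0]=(\dim N)^2$, and every thin covering is constant on the cosets of $H_0$. Moreover, $M^\chi\cong M$ if and only if $\chi(H_0)=1$. In that case $\chi|_H=\beta(p,\cdot)$ for some $p\in H$, and an isomorphism $T_\chi:M\to M^\chi$ is given by
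$$T_\chi(s\ot n)=\chi(r)\,s\ot\delta_pn\qquad(s\in V^r,\ n\in N).$$
\end{proposition}
\proof
For $h\in H_0$, the element $\delta_h$ is central, so it acts on $N$ by a nonzero scalar. By Theorem \ref{main}, thin coverings are constant on cosets of $H_0$.

As $h$ runs through representatives of $H/H_0$, the operators $\delta_h$ span $\End_k(N)$ by Burnside's theorem. They are linearly independent, being eigenvectors with distinct characters for conjugation by the $\delta_p$. So $[H:H_0]=(\dim N)^2$. The map $p\mapsto\beta(p,\cdot)$ from the finite group $H/H_0$ to its character group is injective, and hence bijective.

If $\chi(H_0)=1$, we can therefore choose $p$ as stated. From $\delta_p\delta_h=\chi(h)\delta_h\delta_p$ we get $T_\chi(sn)=\chi(g)\,s(\delta_pn)$ for all $g\in G$ and $s\in S_g$. So $T_\chi$ is an isomorphism onto $M^\chi$.

Conversely, let $T:M\to M^\chi$ be an isomorphism. Define a nonzero linear map $t:N\to N$ by $s\,t(n)=\chi(g)^{-1}T(sn)$ for $s\in S_g$. Then $t(\delta_hn)=\chi(h)\delta_ht(n)$. For $h\in H_0$, this gives $\chi(h)=1$.
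\qed

Every character of $H$ extends to $G$, so every $p\in H$ occurs here. Thus $N$ is a simple module for the algebra generated by the $T_\chi$. For finite $G$ and characteristic zero, Theorem \ref{main}(i) becomes the classification of \cite{BL}, and part (iii) adds a description of the lines which give equivalent coverings.

\section{Application to loop modules of multiloop Lie algebras}

Let $\Lambda$ be a subgroup of finite index in $\Z^\ell$, and let $\g$ be a Lie algebra over a field $k$, graded by $Z\times(\Z^\ell/\Lambda)$. The multiloop algebra
$$\LL=\bigoplus_{a\in\Z^\ell}\g_{a+\Lambda}\ot t^a$$
is graded by $Z\times\Z^\ell$ and is a module over $k[\Lambda]={\rm Span}\{t^\lambda\ |\ \lambda\in\Lambda\}$.

The construction in \cite[Section 5]{BL} starts from a simple $\g$-module, that is, from an $\LL$-module given by evaluation at one point. Since we can use the infinite group $G=\Z^\ell$, we may allow several points, with multiplicities. The following theorem extends decompositions known for loop algebras of simple and Kac--Moody Lie algebras \cite{CP,Rao,RF}. It needs no highest weight theory and no assumption on $\g$ or $k$.

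\begin{theorem}
Let $M$ be a quasifinite $Z$-graded-simple $\LL$-module with $\LL M\neq0$. Suppose that $(I\LL)M=0$ for an ideal $I$ of finite codimension in $k[\Lambda]$. Then $M$ has a thin $\Z^\ell$-covering. The loop module $M\ot k[t_1^{\pm1},\ldots,t_\ell^{\pm1}]$ is a direct sum of
$$[\Z^\ell:H]\cdot\dim_DN<\infty$$
$(Z\times\Z^\ell)$-graded-simple modules, all isomorphic up to shift.
\end{theorem}
\proof
We apply Section \ref{quasi} to the enveloping algebra of $\LL$, with $W$ a nonzero component of $M$. The vectors annihilated by $\LL$ form a proper graded submodule, which must be zero. So $\LL W$ is nonzero and generates $M$. Hence some product $y_1\cdots y_p$ of homogeneous elements of $\LL$, with $p\geq1$ and total degree $(0,a)\in Z\times\Z^\ell$, acts nontrivially on $W$. The linear map
$$k[\Lambda]\to\End_k(W),\qquad u\mapsto (uy_1)y_2\cdots y_p|_W,$$
is nonzero and vanishes on $I$.

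Choose a finite set $F\subseteq\Lambda$ such that the $t^f$, $f\in F$, span $k[\Lambda]/I$. For each $\lambda\in\Lambda$, the elements $t^{\lambda+f}$ also span this quotient. So $a+\lambda+f\in\Sigma$ for some $f\in F$. Since $\Lambda$ has finite index, finitely many translates of $\Sigma$ cover $\Z^\ell$. By Theorem \ref{support}(d), $M$ has a thin covering.

If $b\in\Sigma$, then $C_b$ acts nontrivially on $\eps S$, because $L$ is a sum of shifts of $S$. Thus $b\in r-r'+H$ for some $r,r'\in\mathcal R$ with $\eps V^r$ and $\eps V^{r'}$ nonzero. By (\ref{Wdec}), $\Sigma$ lies in finitely many cosets of $H$. So $H$ has finite index, and Theorem \ref{main}(iv) gives the decomposition.
\qed

\appendix
\section{Appendix}

Here we prove the two lemmas used in Theorems \ref{exist} and \ref{support}. The first adapts the minimal rank argument familiar from the theory of matrix semigroups, where it yields Levitzki's theorem on nil semigroups (see \cite{RR}). We use bimodules in place of single operators, so no ground field is needed.

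\begin{lemma}\label{semigroup}
Let $\Gamma$ be a $G$-graded ring, and let $W$ be a simple $\Gamma$-module of finite length over $\Gamma_e$. Let $J$ be a graded ideal such that $JW\neq0$ and $J_e^nW=0$ for some $n$. Then there are a $\Gamma_e$-submodule $V\subseteq W$, a finite set $F\subseteq G$, and a nonempty subsemigroup $P\subseteq G$ with $e\notin P$, such that
$$W=\sum_{f\in F}\Gamma_fV\qquad\hbox{and}\qquad P\subseteq\{g\in G\ |\ \Gamma_gV\neq0\}\subseteq FP.$$
In particular, $G$ is not periodic.
\end{lemma}
\proof
Consider the $\Gamma_e$-subbimodules $B\subseteq J_b$, for all $b\in G$, such that $BW\neq0$. Choose one for which $V=BW$ has least length, and put
$$P=\{bg\ |\ g\in G,\ B\Gamma_gV\neq0\}.$$
The module $B\Gamma_gV=(B\Gamma_gB)W$ lies in $V$. By minimality, $B\Gamma_gV=V$ whenever $bg\in P$.

If $bg$ and $bg'$ lie in $P$, then $B\Gamma_{gbg'}V\supseteq B\Gamma_gB\Gamma_{g'}V=V$. So $P$ is closed under multiplication. If $bg=e$ belonged to $P$, then $B\Gamma_g\subseteq J_e$ would give $V=(B\Gamma_g)^nV=0$. So $e\notin P$. Since $B\Gamma_g\subseteq\Gamma_{bg}$, we have $\Gamma_pV\neq0$ for all $p\in P$.

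As $W$ is simple, the $\Gamma_e$-submodules $\Gamma_fV$, $f\in G$, have sum $W$. For the same reason, the $\Gamma_e$-submodules $\{w\in W\ |\ B\Gamma_fw=0\}$ have intersection zero. By finite length, both statements remain true when $f$ is restricted to a suitable finite set $F_0$. If $\Gamma_gV\neq0$, then $B\Gamma_f\Gamma_gV\neq0$ for some $f\in F_0$, and so $bfg\in P$. Taking $g=e$ shows that $P$ is nonempty. The set $F=F_0\cup(bF_0)^{-1}$ has the required properties. Finally, every element of $P$ has infinite order, since $e\notin P$.
\qed

\begin{lemma}\label{cycle}
Let $P$ be a nonempty subsemigroup of a group. If $P^{-1}\subseteq FP$ for a finite set $F$, then $e\in P$.
\end{lemma}
\proof
Discard those $f\in F$ for which $fP$ does not meet $P^{-1}$. The set $F$ remains nonempty, and now $F\subseteq P^{-1}P^{-1}\subseteq P^{-1}\subseteq FP$. So each $f\in F$ lies in $f'P$ for some $f'\in F$. Iterating inside the finite set $F$, we find an element $f$ with $f\in fP$. Hence $e\in P$.
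\qed

\end{document}
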